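\documentclass[reqno]{amsart}

\usepackage{hyperref}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\title[Fibrations over spaces with isolated mild singularities]{A short proof of the fibration theorem over Alexandrov spaces with isolated mild singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact $k$-dimensional Alexandrov space whose points are $(k,\delta)$-strained, apart from finitely many that are weakly $k$-strained.
Fujioka proved that manifolds collapsing to $X$ with a lower sectional curvature bound eventually fiber over $X$.
We give a short proof that uses no earlier fibration theorem for collapsing spaces.
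Each fiber is cut out by $k$ linear equations in smoothed distance functions, with coefficients chosen once and for all on $X$.
Combined with Perelman's fibration theorem, the same construction applies to collapsing Alexandrov spaces, with no assumption on the volume of their spaces of directions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:int}

Whether manifolds collapsing with a lower sectional curvature bound fiber over their limit depends on how singular the limit is.
Let $M_j$ be closed $n$-dimensional Riemannian manifolds with sectional curvature $\ge\kappa$ that converge to a compact Alexandrov space $X$ of dimension $k<n$.
Yamaguchi \cite{Y:col} obtained locally trivial fibrations $M_j\to X$ when $X$ is a Riemannian manifold, and it is enough that all points of $X$ be $(k,\delta)$-strained (see \cite{Y:conv}, \cite{RX}, \cite{F:fibr}).
For limits without proper extremal subsets, Perelman \cite{Per:col} found a homotopy-theoretic substitute.

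Between these results lies a theorem of Fujioka \cite[Theorem 1.1]{F:mild}.
It allows finitely many points to be only \textit{weakly $k$-strained}, that is, to have $k+1$ pairwise obtuse directions.
An example is a cone point of a surface with total angle greater than $3\pi/2$.
Our purpose is to give a simpler proof of this theorem.

\begin{thm}\label{thm:main}
For every $k$ there is $\delta_k>0$ with the following property.
Let $\delta\le\delta_k$, and let $X$ be a compact $k$-dimensional Alexandrov space whose points are $(k,\delta)$-strained, apart from finitely many that are weakly $k$-strained.
Fix $n>k$ and $\kappa$.
Then every closed Riemannian $n$-manifold $M$ with sectional curvature $\ge\kappa$ that is sufficiently Gromov--Hausdorff close to $X$ admits a locally trivial fibration $f:M\to X$.
\end{thm}

Our map $f$ is close to the given approximation and has smooth fibers.

Fujioka also allowed $M$ to be an Alexandrov space whose spaces of directions have volume large relative to $\delta$ \cite[Theorem 1.2]{F:mild}.
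Jiang and Yao \cite{JY} recently removed this volume assumption when $X$ has no exceptional points and $M$ has no boundary.
Our construction removes it in general.

\begin{thm}\label{thm:alex}
In Theorem \ref{thm:main}, $M$ may be any compact $n$-dimensional Alexandrov space with curvature $\ge\kappa$.
\end{thm}

The proof of Theorem \ref{thm:main} in \cite{F:mild} glues maps.
It starts from the key theorem of \cite{F:fibr}, an inductive gluing over the strained part with control of difference quotients.
It attaches one more map at each exceptional point, by averaging over fine nets and counting the net points near cut loci.
Local triviality then comes from the theorem that proper topological submersions are bundles.

We need none of these steps, because we glue linear subspaces instead, and do so on $X$ alone.
To each $y\in X$ we assign a $k$-dimensional space $E_y$ of linear combinations of distance functions.
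The fiber over $y$ consists of the nearby points of $M$ where these functions take the same values as at $y$.
We arrange that $E_y$ is spanned by the differences of $k+1$ functions with pairwise obtuse gradients.
Obtuseness passes from $X$ to $M$, and pairwise obtuse vectors are affinely independent, so the implicit function theorem applies.
No error estimate is made on $M$.
In particular, $\delta$ need not be small compared with the amount by which the angles of a weak strainer exceed $\pi/2$, as is assumed in the last step of \cite[Sec.\ 4]{F:mild}.

Several ingredients are borrowed.
Embedding by distance functions and projecting from a tubular neighborhood is the method of Fukaya \cite{Fu} and Yamaguchi \cite{Y:col}, \cite{Y:conv}.
Our tubular neighborhood is that of a transverse field in the sense of Whitehead \cite{W}.
The scalar product of Sec.\ \ref{sec:nac}, obtuse coordinates, and the choice of directions with prescribed derivatives come from Perelman \cite{Per:mor}, \cite{Per:dc} (cf.\ the tight maps of \cite{Pet}).
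Differences of $k+1$ obtuse functions are used by Jiang and Yao, who apply them after smoothing $X$ and gluing maps as in \cite{F:fibr}.
The two devices in Lemma \ref{lem:obt} and the auxiliary variable $t$ in Sec.\ \ref{sec:alex} also appear in \cite[Sec.\ 1 and Theorem 2.4]{JY}.
What we add is the direct construction of the field $E_y$, above all near the exceptional points (Lemma \ref{lem:frame}), and the treatment of its coefficients as extra coordinates in Sec.\ \ref{sec:alex}.

After fixing notation in Sec.\ \ref{sec:nac}, we collect standard facts and four elementary lemmas in Sec.\ \ref{sec:pre}.
Theorem \ref{thm:main} is proved in Sec.\ \ref{sec:prf}.
The final Sec.\ \ref{sec:alex} is needed only for Theorem \ref{thm:alex}.

\section{Notation and conventions}\label{sec:nac}

Throughout, $X$ is as in Theorem \ref{thm:main} and $k\ge1$.
Its points that are not $(k,\delta)$-strained are called \textit{exceptional}.
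The letter $C$ stands for constants depending only on $k$, and $\theta>0$ is a small number depending only on $k$.
The number $\delta_k\le\theta$ is chosen so that (A4) and (A5) below hold.
Euclidean inner products are written with a dot.

For $a\ne y$, let $\Uparrow_y^a\subset\Sigma_y$ be the set of directions of shortest paths from $y$ to $a$, and let $\uparrow_y^a$ be any one of them.
We write $\angle ayb$ for the \textit{smallest} angle between $\Uparrow_y^a$ and $\Uparrow_y^b$.
It is at least the comparison angle $\tilde\angle ayb$.

Let $V$ be the vector space of finite formal sums $\mu=\sum_a\mu(a)\,a$ of points of $X$, with the points as an orthonormal basis.
A finite set $S\subset X$ spans a subspace $\mathbb R^S\subset V$.
Put
\[
\|\mu\|:=\sum_a|\mu(a)|,\qquad d_\mu:=\sum_a\mu(a)|a\,\cdot|,\qquad
\langle\mu,\nu\rangle_y:=\sum_{a,b}\mu(a)\nu(b)\cos\angle ayb.
\]
Whenever we write $\langle\mu,\nu\rangle_y$, it is understood that $y$ lies outside the supports of $\mu$ and $\nu$.
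We call $\mu$ a \textit{probability vector} if $\mu\ge0$ and $\|\mu\|=1$.

\section{Preliminaries}\label{sec:pre}

\begin{dfn}
A point $p\in X$ is \textit{$(k,\delta)$-strained} if there are points $a_i,b_i$ ($1\le i\le k$) with $\tilde\angle a_ipb_i>\pi-\delta$ such that $\tilde\angle a_ipa_l$, $\tilde\angle a_ipb_l$, $\tilde\angle b_ipb_l$ exceed $\pi/2-\delta$ for $i\ne l$.
It is \textit{weakly $k$-strained} if there are points $a_0,\dots,a_k$ with $\tilde\angle a_ipa_l>\pi/2$ for $i\ne l$.
\end{dfn}

We use the following standard facts; see \cite{BGP} and \cite{BBI}.

\begin{itemize}
\item[(A1)]
If $x_j,a_j,b_j$ converge to $y,a,b\in X$ with $a,b\ne y$, then $\liminf\angle a_jx_jb_j\ge\angle ayb$.
The points may lie in $X$, or in spaces of curvature $\ge\kappa$ converging to $X$.
In particular $\langle\mu,\nu\rangle_y$ is upper semicontinuous in $y$ for $\mu,\nu\ge0$.
\item[(A2)]
The \textit{regular} points, whose tangent cone is $\mathbb R^k$, are dense in $X$.
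Triangles in $\Sigma_y$ have perimeter at most $2\pi$.
The directions $\uparrow_y^b$ for which $\Uparrow_y^b$ is a single point are dense in $\Sigma_y$.
\item[(A3)]
Fix $a\ne y$.
Uniformly for $z,z'$ near $y$,
\[|az'|-|az|\le-|zz'|\cos\angle(\uparrow_z^a,\uparrow_z^{z'})+O(|zz'|^2).\]
If $z\to y$ and $\uparrow_y^z\to\xi$, then $(|az|-|ay|)/|yz|\to-\cos\angle(\Uparrow_y^a,\xi)$.
\item[(A4)]
If $y$ is $(k,\delta)$-strained, there is a surjection $I_y:\Sigma_y\to S^{k-1}$ that changes distances by less than $\theta$ (\cite[9.5]{BGP}).
\item[(A5)]
Every $(k,\delta)$-strained or weakly $k$-strained point has a neighborhood homeomorphic to $\mathbb R^k$ (\cite[5.4, 9.4]{BGP}, \cite{Per:mor}).
Thus $X$ is a topological manifold.
\end{itemize}

At a regular point $z$, choose $u_z(a):={\uparrow_z^a}\in\mathbb R^k$ for each $a\ne z$ and extend linearly.
Then
\begin{equation}\label{eq:reg}
u_z(\mu)\cdot u_z(\nu)\le\langle\mu,\nu\rangle_z\qquad\text{for }\mu,\nu\ge0.
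\end{equation}

\begin{lem}\label{lem:lin}
Euclidean vectors $v_0,\dots,v_m$ with $v_i\cdot v_l<0$ for $i\ne l$ are affinely independent.
If they lie in $\mathbb R^k$, then $m\le k$, and for $m=k$ the origin is interior to their convex hull.
\end{lem}

\begin{proof}
Suppose that $\sum t_iv_i=0$ and that $J=\{i\mid t_i>0\}$ is nonempty.
The vector $v=\sum_{i\in J}t_iv_i=\sum_{l\notin J}|t_l|v_l$ satisfies $v\cdot v\le0$, so $v=0$.
But $v\cdot v_l<0$ for any $l\notin J$, so $J$ contains every index.
Thus the coefficients of a nontrivial linear relation are all positive or all negative.
The assertions follow.
\end{proof}

\begin{dfn}
An \textit{obtuse simplex} at $y\in X$ consists of nonnegative $\mu_0,\dots,\mu_k\in V$ with $\langle\mu_i,\mu_l\rangle_y<0$ for $i\ne l$.
The span of the differences $\mu_i-\mu_0$ is then called an \textit{obtuse plane} at $y$.
\end{dfn}

\begin{lem}\label{lem:chart}
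An obtuse plane at $y$ has dimension $k$.
For any basis $\nu_1,\dots,\nu_k$ of it, the map $(d_{\nu_1},\dots,d_{\nu_k})$ is a bi-Lipschitz open embedding near $y$.
\end{lem}

\begin{proof}
For regular $z$ near $y$, the vectors $u_z(\mu_i)$ are bounded, and by (A1) and \eqref{eq:reg} their pairwise products are below a negative constant.
By Lemma \ref{lem:lin} they are affinely independent, and hence so are the $\mu_i$.
By the same lemma and compactness, there is $c>0$ independent of $z$ such that $\max_iu_z(\mu_i)\cdot\xi\ge2c$ for all unit vectors $\xi$.
Now (A3) gives
\[\min_i\bigl(d_{\mu_i}(z')-d_{\mu_i}(z)\bigr)\le-c|zz'|\]
for $z,z'$ near $y$, first for regular $z$ and then for all $z$ by density.
Exchanging $z$ and $z'$ shows that the maximum over $i$ is at least $c|zz'|$.
Hence $(d_{\mu_i}-d_{\mu_0})_{i=1}^k$ is bi-Lipschitz near $y$.
It is open by (A5) and invariance of domain.
\end{proof}

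We call a point $a$ \textit{balanced} at $y$ if $\angle aya^*>\pi-\theta$ for some point $a^*$.
By (A1) this condition is open in $y$.
An element of $V$ is balanced at $y$ if every point of its support is.

\begin{lem}\label{lem:bal}
Let $a$ and $b$ be balanced at $y$.
Then $\Uparrow_y^b$ has diameter at most $2\theta$, and for all $z$ near $y$,
\[|\langle a+a^*,b\rangle_z|\le3\theta,\qquad|\langle a,b\rangle_z-\langle a,b\rangle_y|\le7\theta.\]
\end{lem}

\begin{proof}
For $z$ near $y$, the perimeter bound applied to two directions to $b$ and one to $b^*$ shows that $\Uparrow_z^b$ has diameter at most $2\theta$.
The triangle inequality and the perimeter bound then give $\pi-3\theta\le\angle azb+\angle a^*zb\le\pi+\theta$, which proves the first inequality.
The second follows because $\langle a,b\rangle_z$ and $\langle a^*,b\rangle_z$ are both upper semicontinuous, while their sum varies by at most $6\theta$.
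\end{proof}

There are two sources of obtuse planes, one for each kind of point of $X$.

\begin{lem}\label{lem:obt}
A subspace $E\subset V$ is an obtuse plane at $y$ in each of the following cases.
\begin{enumerate}
\item $E$ is spanned by $k$ of the vertices of an obtuse simplex at $y$.
\item $\dim E=k$, and every $\nu\in E$ is balanced at $y$ with $\langle\nu,\nu\rangle_y\ge\|\nu\|^2/(2k^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\mu_0,\dots,\mu_k$ is obtuse, so is $\varepsilon\mu_0,\mu_1+\varepsilon\mu_0,\dots,\mu_k+\varepsilon\mu_0$ for small $\varepsilon>0$.

(2) The form $\langle\ ,\ \rangle_y$ is positive definite on $E$.
Let $\nu_0,\dots,\nu_k$ be a regular simplex inscribed in its unit sphere, so that $\langle\nu_i,\nu_l\rangle_y=-1/k$ for $i\neq l$ and $\|\nu_i\|\le2k$.
Put $\omega:=\sum_{i,a}|\nu_i(a)|(a+a^*)$, which is balanced at $y$.
The elements $\nu_i+\omega$ are nonnegative and their differences span $E$.
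By Lemma \ref{lem:bal}, $\langle\nu_i+\omega,\nu_l+\omega\rangle_y\le-1/k+C\theta<0$ for $i\ne l$.
\end{proof}

\section{Proof of the main theorem}\label{sec:prf}

We first prove the following statement, which concerns only $X$, and then derive the fibration from it.

\begin{thm}\label{thm:field}
There are a finite set $S\subset X$ and a Lipschitz field of $k$-planes $E_y\subset\mathbb R^S$, $y\in X$, such that $E_y$ is obtuse at $y$.
Moreover, for each $a\in S$ the $a$-coordinate vanishes on $E_y$ for all $y$ near $a$.
\end{thm}

A \textit{frame} at $y$ consists of probability vectors $\mu_1,\dots,\mu_k$, balanced at $y$, with
\[\langle\mu_i,\mu_i\rangle_y\ge1/k,\qquad|\langle\mu_i,\mu_l\rangle_y|\le9\theta\quad(i\ne l).\]
Near a $(k,\delta)$-strained point, the points $a_1,\dots,a_k$ of a strainer form a frame, since the perimeter bound gives $\angle a_iya_l<\pi/2+2\delta$.
Around an exceptional point we deform a weak strainer into a frame, one vertex at a time, as in the Gram--Schmidt process.

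Choose $r>0$ so that the balls $\bar B(p,2r)$ about the exceptional points $p$ are disjoint, and so that a weak strainer $a_0,\dots,a_k$ at $p$ is an obtuse simplex at every point of $\bar B(p,2r)$.

\begin{lem}\label{lem:frame}
Let $p$ be exceptional, $D:=\bar B(p,2r)$ and $A:=D\setminus B(p,r)$.
There are probability vectors $\mu_0(y),\dots,\mu_k(y)$, supported in a fixed finite set and Lipschitz in $y\in D$, that form an obtuse simplex at each $y\in D$ and such that $\mu_1(y),\dots,\mu_k(y)$ is a frame at each $y\in A$.
\end{lem}

\begin{proof}
Start with $\mu_l\equiv a_l$.
For $i=1,\dots,k$ in turn we replace $\mu_i$, keeping the simplex obtuse on $D$, so that $\mu_1,\dots,\mu_i$ satisfy the conditions of a frame on $A$.

Consider the $i$-th step.
Fix $q\in A$ and put $g_l:=d_{\mu_l(q)}$.
By Lemmas \ref{lem:obt}(1) and \ref{lem:chart}, the functions $g_l$, $l\ne i$, are bi-Lipschitz coordinates near $q$.
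So for small $t>0$ there is a point $z_t$, with $t\le|qz_t|=O(t)$, such that
\[g_0(z_t)=g_0(q)+t,\qquad g_l(z_t)=g_l(q)+\theta t/2\quad(l\ne0,i).\]
By (A3), in a limit direction $\xi$ of $\uparrow_q^{z_t}$ the derivatives satisfy $g_l'(\xi)>0$ for $l\ne i$ and $g_l'(\xi)<\theta$ for $l\ne0,i$.
These conditions are open in $\xi$, so by (A2) we may assume that $\Uparrow_q^{b_q}=\{\xi\}$ for some point $b_q$.
Then $\langle b_q,\mu_l(q)\rangle_q=-g_l'(\xi)$, and $b_q$ is balanced at $q$ by (A4) and (A2).
By (A1) and Lemma \ref{lem:bal}, for all $y$ in a neighborhood $U_q$ of $q$ in $D$, the point $b_q$ is balanced at $y$ and
\begin{equation}\label{eq:new}
\langle b_q,\mu_l(y)\rangle_y<0\quad(l\ne i),\qquad\langle b_q,\mu_l(y)\rangle_y>-9\theta\quad(1\le l<i).
\end{equation}

Cover $D$ by $B(p,r)$ and finitely many $U_q$, take a subordinate Lipschitz partition of unity $\lambda,\lambda_q$, and set
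\[\mu_i(y):=\lambda(y)a_i+\sum_q\lambda_q(y)b_q.\]
Note that $\lambda=0$ on $A$.
Taking convex combinations, we get all the required properties except $\langle\mu_i(y),\mu_i(y)\rangle_y\ge1/k$ for $y\in A$.

To prove this, let $z$ be a regular point near $y$.
Write $\lambda_q=\lambda_q(y)$ and $e_q=u_z(b_q)$, keeping only those $q$ with $\lambda_q>0$.
The $k$ vectors $u_z(\mu_l(y))$, $l\ne i$, are pairwise obtuse, and each $e_q$ is obtuse to all of them, by \eqref{eq:new}, (A1) and \eqref{eq:reg}.
Since $\mathbb R^k$ does not contain $k+2$ pairwise obtuse vectors, $0\le e_q\cdot e_{q'}\le1$.
The symmetric $k\times k$ matrix $B=\sum\lambda_qe_qe_q^\top$ has trace $1$, so
\[
\langle\mu_i(y),\mu_i(y)\rangle_z\ge\sum_{q,q'}\lambda_q\lambda_{q'}\,e_q\cdot e_{q'}
\ge\sum_{q,q'}\lambda_q\lambda_{q'}(e_q\cdot e_{q'})^2=\operatorname{tr}B^2\ge\frac1k.
\]
Let $z\to y$ and use (A1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:field}]
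Let $Y:=X\setminus\bigcup_pB(p,r)$, where $p$ runs over the exceptional points.
Cover $Y$ by relatively open sets $U_1,\dots,U_m$, each carrying a Lipschitz frame $\mu^\alpha_1(y),\dots,\mu^\alpha_k(y)$.
Namely, take the sets $Y\cap B(p,2r)$ with the frames of Lemma \ref{lem:frame}, and cover the rest by sets that miss every $\bar B(p,r)$ and carry a strainer.
Choose Lipschitz functions $\chi_\alpha$ on $Y$ supported in $U_\alpha$ with $\sum\chi_\alpha^2=1$.
For $y\in Y$ and $t\in\mathbb R^{mk}$ put
\[L_yt:=\sum_{\alpha,i}\chi_\alpha(y)\,t_{\alpha i}\,\mu_i^\alpha(y),\qquad Q_y(t):=\langle L_yt,L_yt\rangle_y.\]
Then $L_yt$ is balanced at $y$, and $\|L_yt\|\le\sqrt k\,|t|$ by the Cauchy--Schwarz inequality.
We regard $Q_y$ as a symmetric matrix and measure matrices in the operator norm.

Fix $y\in Y$ and extend $w(a):=I_y(\uparrow_y^a)\in\mathbb R^k$ linearly.
By (A4) and Lemma \ref{lem:bal},
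\[|\langle\mu,\nu\rangle_y-w(\mu)\cdot w(\nu)|\le5\theta\|\mu\|\|\nu\|\]
for balanced $\mu,\nu$.
So $Q_y$ is $C\theta$-close to $W^\top W$, where $W:=w\circ L_y$.
Likewise, if $y\in U_\alpha$, the square matrix $W_\alpha$ with columns $w(\mu_i^\alpha(y))$ satisfies $W_\alpha^\top W_\alpha\ge1/k-C\theta$.
As $W_\alpha W_\alpha^\top$ has the same eigenvalues,
\[WW^\top=\sum_\alpha\chi_\alpha(y)^2\,W_\alpha W_\alpha^\top\ge1/k-C\theta.\]
Hence $W^\top W$ has $k$ eigenvalues $\ge1/k-C\theta$, and its other eigenvalues vanish.

By Lemma \ref{lem:bal} and the continuity of $L$, the matrix $Q_z$ is $C\theta$-close to $Q_y$ for $z$ near $y$.
A partition of unity therefore yields a Lipschitz family of symmetric matrices $\tilde Q_y$, $y\in Y$, that are $C\theta$-close to $Q_y$.
The $k$ largest eigenvalues of $\tilde Q_y$ are $\ge1/k-C\theta$ and the others are $\le C\theta$.
Because of this gap, the sum $H_y$ of the eigenspaces of the $k$ largest is Lipschitz in $y$.
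For $t\in H_y$ we have
\[\langle L_yt,L_yt\rangle_y\ge\frac{|t|^2}{2k}\ge\frac{\|L_yt\|^2}{2k^2}.\]
Thus $E_y:=L_y(H_y)$ is a Lipschitz field of $k$-planes on $Y$, obtuse by Lemma \ref{lem:obt}(2).

Near $Y\cap\bar B(p,r)$ only one $\chi_\alpha$ is nonzero, so there $E_y$ is the span of the vectors $\mu_1(y),\dots,\mu_k(y)$ of Lemma \ref{lem:frame}.
This formula extends the field over $B(p,r)$, where it is obtuse by Lemma \ref{lem:obt}(1).
Finally, only finitely many points $a$ occur in the construction, each with coefficients that vanish for $y$ near $a$.
\end{proof}

Next we construct a tubular neighborhood of $X$.
Define $\Phi:X\to\mathbb R^S$ by $\Phi(y):=(|ay|)_{a\in S}$, so that $\Phi(y)\cdot\nu=d_\nu(y)$.
Let $P_y$ be the orthogonal projection onto $E_y$, and let $\Lambda>0$ be a Lipschitz constant for $y\mapsto P_y$.
By Lemma \ref{lem:chart}, the continuity of $P$ and compactness, there are $c,\sigma>0$ such that
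\[|P_y(\Phi(y)-\Phi(y'))|\ge c|yy'|\qquad\text{whenever }|yy'|\le3\sigma.\]
Enlarging $S$ does not affect this, so we may assume that $S$ is $\sigma$-dense.
Then $|\Phi(y)-\Phi(y')|\ge\sigma$ whenever $|yy'|\ge3\sigma$.
Fix $0<\rho<\min\{\sigma/2,c/\Lambda\}$ and consider the map
\[N:=\{(y,v)\in X\times\mathbb R^S\mid v\perp E_y,\ |v|<\rho\}\longrightarrow\mathbb R^S,\qquad(y,v)\longmapsto\Phi(y)+v.\]
It is injective.
Indeed, if $\Phi(y)+v=\Phi(y')+v'$, then $|yy'|<3\sigma$ and
\[c|yy'|\le|P_y(v'-v)|=|(P_y-P_{y'})v'|\le\Lambda\rho|yy'|,\]
so $y=y'$.
By (A5), $N$ is a manifold of the same dimension as $\mathbb R^S$.
By invariance of domain, it is mapped homeomorphically onto an open neighborhood of $\Phi(X)$.
Let $\Pi$ be the projection $\Phi(y)+v\mapsto y$ of this neighborhood to $X$.

Now let $M_j$ be closed $n$-manifolds with sectional curvature $\ge\kappa$ converging to $X$.
It suffices to show that $M_j$ fibers over $X$ for large $j$.
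For $a\in X$, let $\hat a\in M_j$ be its image under a fixed Gromov--Hausdorff approximation.
The average of the functions $|b\,\cdot|$ over $b\in B(\hat a,1/j)$ is $C^1$, and its gradient at $x$ is the average of $-\uparrow_x^b$, because the cut locus of $x$ has measure zero.
Let $\hat d_a$ be a smooth function $1/j$-close to this average in the $C^1$ norm, and put $\hat d_\mu:=\sum\mu(a)\hat d_a$.
Then $|\nabla\hat d_\mu|\le2\|\mu\|$.
If $x_j\in M_j$ converge to $y$, then $\hat d_\mu(x_j)\to d_\mu(y)$, and (A1) gives
\begin{equation}\label{eq:lift}
\limsup_{j\to\infty}\nabla\hat d_\mu(x_j)\cdot\nabla\hat d_\nu(x_j)\le\langle\mu,\nu\rangle_y\qquad\text{for }\mu,\nu\ge0.
\end{equation}

Put $\hat\Phi:=(\hat d_a)_{a\in S}$.
For large $j$ we can define a continuous map
\[f=f_j:=\Pi\circ\hat\Phi:M_j\to X,\]
and $f_j(x_j)\to y$ whenever $x_j\to y$.
Its fibers are
\begin{equation}\label{eq:fiber}
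f^{-1}(y)=\bigl\{x\bigm||\hat\Phi(x)-\Phi(y)|<\rho,\ \ \hat d_\nu(x)=d_\nu(y)\text{ for all }\nu\in E_y\bigr\}.
\end{equation}

\begin{clm}\label{clm:key}
If $j$ is large, then $\nabla\hat d_\nu(x)\ne0$ for all $x\in M_j$ and all nonzero $\nu\in E_{f(x)}$.
\end{clm}

\begin{proof}
Otherwise, along a subsequence, there are $x_j\to y$ and unit vectors $\nu_j\in E_{f_j(x_j)}$ converging to some $\nu\in E_y$, with $\nabla\hat d_{\nu_j}(x_j)=0$.
Then $\nabla\hat d_\nu(x_j)\to0$.
Let $\mu_0,\dots,\mu_k$ be an obtuse simplex defining $E_y$, and write $\nu=\sum t_i\mu_i$ with $\sum t_i=0$.
Identify $T_{x_j}M_j$ isometrically with $\mathbb R^n$.
The gradients $\nabla\hat d_{\mu_i}(x_j)$ subconverge to vectors $v_i$, which are pairwise obtuse by \eqref{eq:lift} and satisfy $\sum t_iv_i=0$.
Since $\nu\ne0$, this contradicts Lemma \ref{lem:lin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
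Fix a large $j$ and $y_0\in X$, and let $F:=f^{-1}(y_0)$.
For $y$ near $y_0$ choose a basis $\nu_i(y)$ of $E_y$ that is continuous in $y$, and put
\[\psi_y:=\bigl(\hat d_{\nu_i(y)}-d_{\nu_i(y)}(y)\bigr)_{i=1}^k:M_j\to\mathbb R^k.\]
These maps are smooth and depend continuously on $y$ in the $C^1$ topology.
By \eqref{eq:fiber} and compactness, for every small neighborhood $K$ of $F$ there is a compact neighborhood $U$ of $y_0$ such that $f^{-1}(y)=K\cap\psi_y^{-1}(0)$ for $y\in U$.

By Claim \ref{clm:key}, $\psi_{y_0}$ is a submersion along the compact set $F$.
So we may take $K$ diffeomorphic to $F\times D$, where $D$ is a closed ball about $0\in\mathbb R^k$ and $\psi_{y_0}(x,v)=v$.
If $U$ is small, then $v\mapsto v-\psi_y(x,v)$ is a contraction of $D$ into itself for all $x\in F$ and $y\in U$.
Hence each disk $\{x\}\times D$ meets each fiber $f^{-1}(y)$ exactly once.
The map
\[f^{-1}(U)\to F\times U,\qquad(x,v)\mapsto(x,f(x,v))\]
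is thus a continuous bijection between compact metric spaces, and so a homeomorphism.
Therefore $f$ is locally trivial.
It is surjective because $X$ is connected.
\end{proof}

\begin{rem}
After Theorem \ref{thm:field}, the hypothesis on $X$ was used only through (A5).
Fujioka \cite[Problem 1.3]{F:mild} asks for a fibration when all points of $X$ are merely weakly $k$-strained.
A field as in Theorem \ref{thm:field} would provide one, but we do not know whether it exists in that generality.
\end{rem}

\section{Collapsing Alexandrov spaces}\label{sec:alex}

To prove Theorem \ref{thm:alex}, we replace the implicit function theorem by Perelman's fibration theorem, which we use in its published form.

Let $\Omega$ be a bounded open subset of an Alexandrov space.
Up to a normalizing factor, an \textit{admissible function} on $\Omega$ is a finite sum $g=\sum\varphi_\alpha(|A_\alpha\,\cdot|)$, where the $A_\alpha$ are closed sets disjoint from $\Omega$.
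We only need $\varphi_\alpha$ that are smooth, increasing and concave on the relevant intervals.
For a second such function $\tilde g=\sum\tilde\varphi_\beta(|B_\beta\,\cdot|)$, put
\[\langle g,\tilde g\rangle_z:=\sum_{\alpha,\beta}\varphi_\alpha'(|A_\alpha z|)\,\tilde\varphi_\beta'(|B_\beta z|)\cos\angle(\Uparrow_z^{A_\alpha},\Uparrow_z^{B_\beta}).\]

\begin{thm}[Perelman \cite{Per:mor}; see also {\cite[Secs.\ 4--6]{K}}]\label{thm:per}
Let $g=(g_1,\dots,g_m):\Omega\to\mathbb R^m$ have admissible components.
Suppose that at each $z\in\Omega$ we have $\langle g_i,g_l\rangle_z<0$ for $i\ne l$, and that in some direction at $z$ all the $g_i$ have positive derivative.
If $g$ is proper over an open ball, then it is a locally trivial fibration over that ball.
\end{thm}

The equations \eqref{eq:fiber} have coefficients that vary with $y$.
We turn these coefficients into additional coordinates.

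\begin{proof}[Proof of Theorem \ref{thm:alex}]
Let $M_j\to X$ be Alexandrov spaces as in the theorem.
Define $f=\Pi\circ\hat\Phi$ as before, now with $\hat d_a:=|\hat a\,\cdot|$.
Formula \eqref{eq:fiber} still holds.
Since $X$ is compact, it suffices to find for each $y_0\in X$ a neighborhood $U$, independent of $j$, over which $f$ is locally trivial for large $j$.

Let $\mu_0,\dots,\mu_k$ be an obtuse simplex defining $E_{y_0}$.
By Theorem \ref{thm:field}, there is a finite set $T\not\ni y_0$ such that $\mathbb R^T$ contains the $\mu_i$ and the planes $E_y$ for $y$ near $y_0$.
Adding the same small multiple of $\sum_{a\in T}a$ to every $\mu_i$, we may assume that $\mu_i(a)>0$ for all $a\in T$.

Let $Z$ be the vector space of pairs $(s,t)$ with $s=(s_0,\dots,s_k)\in(\mathbb R^T)^{k+1}$ and $t\in\mathbb R$.
Give $Z$ a Euclidean metric in which the gradients of the coordinates $s_i(a)$ and $t$ are pairwise obtuse, scaled so that $|\nabla t|^2<-\langle\mu_i,\mu_l\rangle_{y_0}$ for $i\ne l$.
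The symbols $|s|$ and $|s_i|$ will still denote the usual coordinate norms.
On $M_j\times Z$ define
\[
h_a:=\hat d_a-|ay_0|,\qquad
g_i:=t+\sum_{a\in T}\Bigl(\mu_i(a)h_a-\tfrac12\bigl(h_a-s_i(a)\bigr)^2\Bigr),
\]
and $\hat G:=(g_0,\dots,g_k,s)$.
The terms $h_a^2$ cancel in the differences:
\begin{equation}\label{eq:diff}
g_i-g_0=\sum_{a\in T}(\mu_i+s_i-\mu_0-s_0)(a)\,h_a-\tfrac12\bigl(|s_i|^2-|s_0|^2\bigr).
\end{equation}
We check the hypotheses of Theorem \ref{thm:per} for $\hat G$ on
\[\Omega:=B(\hat y_0,\varepsilon)\times\{|s|<\varepsilon,\ |t|<1\},\]
where $\varepsilon$ is small and fixed, and $j$ is large.

\textit{Admissibility.}
On $\Omega$, the function $\hat d_a-s_i(a)$ is an increasing affine function of the distance from its sublevel set $\{\hat d_a-s_i(a)\le|ay_0|/2\}$.
Indeed, it decreases at the maximal rate all the way to this set exactly along the shortest paths with velocity proportional to $(\uparrow_x^{\hat a},\nabla s_i(a))$.
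Similarly, on $\Omega$ every nonzero linear function on $Z$ is an increasing affine function of the distance from a sublevel set.
Now
\[g_i=\sum_a\varphi_{ia}\bigl(h_a-s_i(a)\bigr)+\Bigl(t+\sum_a\mu_i(a)s_i(a)\Bigr),\qquad\varphi_{ia}(\tau):=\mu_i(a)\tau-\tfrac12\tau^2,\]
and $\varphi_{ia}$ is increasing and concave near $0$.
So all components of $\hat G$ are admissible.

\textit{Angles.}
By this description of the shortest paths, each scalar product splits into a term from $M_j$ and the product of the gradients along $Z$.
On $\Omega$ we have $\varphi_{ia}'=\mu_i(a)+O(\varepsilon)$, and the gradient of $g_i$ along $Z$ is $\nabla t+O(\varepsilon)$.
Hence at $(x,s,t)\in\Omega$,
\begin{align*}
\langle g_i,g_l\rangle&=\sum_{a,b}\mu_i(a)\mu_l(b)\cos\angle\hat ax\hat b+|\nabla t|^2+O(\varepsilon)&&(i\ne l),\\
\langle g_i,s_l(a)\rangle&=\nabla t\cdot\nabla s_l(a)+O(\varepsilon)&&(\text{all }i,l,a).
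\end{align*}
These are negative by (A1) and the choice of the metric, and so are the products of distinct coordinates $s_l(a)$.
All components of $\hat G$ have positive derivative along the vector of $Z$ whose coordinates all equal $1$.

\textit{Properness.}
At a point of $\partial\Omega$ we have $|s|=\varepsilon$, or $|t|=1$, or $|\hat y_0x|=\varepsilon$.
In the second case $|g_0|\ge1/2$.
In the third, Lemma \ref{lem:chart} and \eqref{eq:diff} give $\max_i|g_i-g_0|\ge c'\varepsilon-O(\varepsilon^2)$ for large $j$, with $c'>0$ independent of $\varepsilon$.
So $|\hat G|\ge\eta$ on $\partial\Omega$ for some $\eta>0$ independent of $j$.
Thus $\hat G|_\Omega$ is proper over $B(0,\eta)$, and by Theorem \ref{thm:per} it is a locally trivial fibration there.

It remains to recognize $f$ as a pullback of this fibration.
Let $G$ be the map on $X\times Z$ given by the same formulas as $\hat G$, with $d_a$ in place of $\hat d_a$.
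For $y$ near $y_0$ put
\[s_i(y):=P_y(\mu_i-\mu_0)-(\mu_i-\mu_0),\qquad\gamma(y):=G(y,s(y),0).\]
Then $s_0(y)=0$, the vectors $\mu_i+s_i(y)-\mu_0$ span $E_y$, and $\gamma(y_0)=0$.
Choose a small neighborhood $U\subset B(y_0,\varepsilon/2)$ of $y_0$ with $\gamma(U)\subset B(0,\eta)$.

The pullback by $\gamma$ consists of the points $(y,x,s,t)\in U\times\Omega$ with $\hat G(x,s,t)=\gamma(y)$.
This equation forces $s=s(y)$.
Its $g_0$-component determines $t$ as a continuous function of $(x,y)$, of size $O(\varepsilon)$.
By \eqref{eq:diff}, the remaining components say exactly that $\hat d_\nu(x)=d_\nu(y)$ for all $\nu\in E_y$.
Since $|\hat\Phi(x)-\Phi(y)|=O(\varepsilon)<\rho$, this means $f(x)=y$ by \eqref{eq:fiber}.
Finally, $f^{-1}(U)\subset B(\hat y_0,\varepsilon)$ for large $j$.
So the pullback is isomorphic to $f:f^{-1}(U)\to U$, which is therefore locally trivial.
\end{proof}

\end{document}
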